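# Complete identification of total effects in time series with hidden confounding

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask when the total effect of an intervention on a stationary time series is determined by the observed distribution, if some series are hidden and only an abstraction of the causal graph is known. Interventions and responses may be multivariate. For extended summary causal graphs, we give a necessary and sufficient condition that can be tested in polynomial time. For summary causal graphs, we give a necessary and sufficient condition and a formula, provided no instantaneous cycle leaves the confounded component of an intervened series.

We also show that the identification theory of finite graphs fails for time series in three ways. An identifiable effect may have no do-free formula in finitely many variables. An effect may be non-identifiable although the graph has no hedge. Finally, the existence of a finite formula, which we characterize, is PSPACE-complete, and such a formula may need exponentially many time steps.

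## 1 Introduction

For finite causal graphs with hidden variables, identification is well understood. A total effect is identifiable exactly when the graph contains no *hedge*. Hedges can be found in polynomial time, and in their absence the do-calculus yields a formula (Tian and Pearl, 2002a; Shpitser and Pearl, 2006; Huang and Valtorta, 2006).

The full-time causal graph (FTCG) of a time series is infinite, and often only an abstraction of it is available. Assaad et al. (2024) studied two such abstractions under causal sufficiency. They proved that the effect of one variable on another is always identifiable from an extended summary causal graph (ESCG), and gave sufficient conditions for a summary causal graph (SCG). They left open complete conditions, multivariate effects and hidden confounding. Yvernes et al. (2025) characterized identification by adjustment, again under causal sufficiency. With hidden confounding, sufficient conditions of back-door and front-door type are known (Eichler and Didelez, 2007; Assaad, 2024), and Ferreira and Assaad (2025) treat interventions on entire series.

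The two closest works reduce a confounded FTCG to a finite graph. Gerhardus et al. (2023) marginalize the remote past. Jahn et al. (2025) cut it off: for processes with a first time step and time-varying mechanisms, they show that it suffices to look for hedges in a segment of exponential length. Their examples force only linear growth, and they ask for a better bound. As we will see, neither reduction decides identifiability for a stationary process. The first misses identifiable effects, and the second accepts non-identifiable ones.

Our contributions, for finite-valued series with positive mechanisms, are as follows.

- We give complete criteria for multivariate total effects under hidden confounding, for all ESCGs (Theorem 1) and for a large class of SCGs (Theorem 3).
- For FTCGs, hedges characterize identifiability when confounding is persistent or weak (Theorem 2), but not in general (Proposition 1).
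- For every FTCG, we characterize the effects that have a finite formula (Theorem 4). The problem is PSPACE-complete, and the exponential growth in the bound of Jahn et al. is unavoidable (Theorem 5).

The main obstacle is that a stationary process has no beginning. Every finite window inherits unknown confounding from its past, and each step of the identification algorithm may carry the resulting error towards the present.

Sections 2 and 3 set up the problem. Sections 4 and 5 treat ESCGs and SCGs, Section 6 treats finite formulas, and Section 7 gives illustrations. All proofs are in the Supplementary Material.

## 2 Preliminaries

**Graph notions.** A mixed graph has directed and bidirected edges, and $\mathcal G[A]$ is its subgraph induced by $A$. The set $A$ is *connected* if the bidirected edges of $\mathcal G[A]$ connect it. Maximal connected sets are *districts*.

The *projection* of a directed acyclic graph on a set $W$ is the following mixed graph on $W$. It has $u\to v$ if some directed path from $u$ to $v$ has no inner vertex in $W$. It has $u\leftrightarrow v$ if some vertex outside $W$ has such paths to both $u$ and $v$.

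Given disjoint sets $\mathbf X,\mathbf Y$, let $D$ be the set of vertices with a directed path to $\mathbf Y$ that avoids $\mathbf X$. Thus $\mathbf Y\subseteq D$ and $D\cap\mathbf X=\emptyset$. We use the following form of the definition of Shpitser and Pearl (2006), which also makes sense in infinite or cyclic graphs.

**Definition 1 (Hedge).** A *hedge* is a pair of finite connected sets $\emptyset\ne R\subseteq F$ such that $R\subseteq D$, $F$ meets $\mathbf X$, and every vertex of $F$ has a directed path to $R$ inside $F$.

**Causal graphs in time series.** Let $\mathcal V$ be a set of $p$ series, of which those in $\mathcal O$ are observed and the others hidden. An FTCG is a shift-invariant directed acyclic graph on $\mathcal V\times\mathbb Z$ whose edges have lags in $\{0,\dots,L\}$, with $L\ge1$. Hidden series may have parents of any kind.

We order vertices by time, and within each slice by a fixed topological order. The parents of a vertex then lie among its $n=p(L+1)$ immediate predecessors. A *model* gives each vertex a kernel $\kappa$, its conditional law given its parents. We assume the following throughout.

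**Assumption 1 (Consistency throughout time).** All vertices of a series have the same kernel.

**Assumption 2 (Positivity).** Each series takes finitely many values, and all kernels are strictly positive.

Blocks of $L$ slices then form a Markov chain with positive transitions. Hence a model has a unique stationary law $P$ and forgets its initial state exponentially fast.

We write $\mathcal G$ for the projection of the FTCG on all observed vertices. We write $W_T$ for the observed vertices at times $-T,\dots,0$, and $\mathcal G_T$ for the projection on $W_T$. The graph $\mathcal G_T$ may have more bidirected edges than $\mathcal G[W_T]$.

**Definition 2 (Abstractions).** Both abstractions concern only the observed series. Both may have confounding edges $U\leftrightarrow V$, with $U=V$ allowed. Such an edge permits $U_s\leftrightarrow V_t$ for all $s,t$.

- An *ESCG* has an acyclic set of instantaneous edges $U_t\to V_t$, and lagged edges $U_{t^-}\to V_t$. A lagged edge permits all lags from $1$ to a given $\gamma_{\max}$.
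- An *SCG* has directed edges $U\to V$, possibly with cycles and loops, each permitting all positive lags. The edges in a given set $\mathcal E^0$ of non-loop edges also permit lag $0$.

The *unrolled graph* $\mathcal G^*$ on $\mathcal O\times\mathbb Z$ contains all permitted edges. An FTCG, with any finite number of hidden series, is a *candidate* if its projection $\mathcal G$ is a subgraph of $\mathcal G^*$.

In Assaad et al. (2024), $\mathcal E^0$ contains all non-loop edges. In Eichler and Didelez (2007), it is empty.

## 3 Problem setup

Let $\mathbf X,\mathbf Y\subseteq W_\gamma$ be disjoint. The total effect $P(\mathbf y\mid do(\mathbf x))$ is the law of $\mathbf Y$ when the process is stationary before time $-\gamma$ and the kernels of $\mathbf X$ are replaced by point masses.

**Definition 3 (Identifiability).** The effect is *identifiable* in an FTCG if any two models on it with the same law of the observed process have the same effect. It is *finitely identifiable* if, for some $T$, agreement on the law of $W_T$ suffices. For an abstraction, the two models range over all candidates.

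**Problem 1.** Characterize identifiability and finite identifiability graphically.

**Remarks.**

1. A do-free formula in finitely many variables implies finite identifiability.
2. Kernels may ignore parents, so requiring candidates to realize every edge of the abstraction would change nothing.
3. State spaces are not prescribed. A counterexample may use any finite ones.

## 4 Identifiability in ESCG

### 4.1 Main result: a necessary and sufficient condition

The *folded graph* $\bar{\mathcal G}$ of an ESCG is obtained from $\mathcal G^*$ by deleting the times after $0$ and merging, for each series, all its vertices before time $-\gamma$. It has $|\mathcal O|(\gamma+2)$ vertices and may have directed cycles.

**Theorem 1 (Identifiability in ESCG).** *The effect $P(\mathbf y\mid do(\mathbf x))$ is identifiable in an ESCG if and only if $\bar{\mathcal G}$ has no hedge. This can be decided in time polynomial in $|\mathcal O|$ and $\gamma$.*

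Without confounding edges there is no hedge, in agreement with Assaad et al. (2024).

For FTCGs we need two more notions. A mixed graph on $\mathcal O\times\mathbb Z$ has *persistent confounding* if the presence of $U_s\leftrightarrow V_t$ between distinct vertices does not depend on $s$ and $t$. This holds for $\mathcal G$ whenever each hidden series $H$ has the edge $H_{t-1}\to H_t$. The *confounding strength* of a model is the largest change in $\log\kappa$, over all observed and hidden vertices, caused by changing hidden parents only.

**Theorem 2 (Identifiability in FTCG).** *Consider an FTCG with projection $\mathcal G$.*

1. *If $\mathcal G$ has persistent confounding, the effect is identifiable if and only if $\mathcal G$ has no hedge.*
2. *In general, the effect is identifiable among models of confounding strength at most $1/(2n^2)$ if and only if $\mathcal G$ has no hedge.*

Neither part restricts the strength of the relations between observed variables. Both theorems follow from three lemmas.

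**Lemma 1 (Folding).** *For an ESCG, $\mathcal G^*$ has a hedge if and only if $\bar{\mathcal G}$ has one.*

**Lemma 2 (Hedges obstruct).** *If $\mathcal G$ has a hedge, two models of arbitrarily small confounding strength have different effects and the same observed law. If $\mathcal G_T$ has a hedge, two models have different effects and the same law on $T-\gamma+1$ consecutive observed slices.*

**Lemma 3 (Stability).** *Let $\mathcal G^+$ be a hedge-free graph obtained from $\mathcal G$ by adding zero or more bidirected edges. Let two models agree on the law of $W_T$. Suppose that $\mathcal G^+$ has persistent confounding, or that both models have confounding strength at most $1/(2n^2)$. Then their effects differ by at most $C\rho^T$, where $C$ and $\rho<1$ depend only on the FTCG, on $\gamma$ and on the smallest kernel entry.*

### 4.2 A non-identifiable example without a hedge

The hypotheses of Theorem 2 cannot both be dropped.

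**Proposition 1.** *There is an FTCG with four observed series, $L=1$ and parentless hidden series, in which a total effect is not identifiable although $\mathcal G$ has no hedge.*

Every finite segment of this $\mathcal G$ passes the usual test. However, the identification algorithm must remove the slices of a segment one after another, starting from the oldest. With strong confounding, an error survives each removal without shrinking, and this produces a second explanation of the same stationary law.

## 5 Identifiability in SCG

We first delete the series that are not ancestors in the SCG of a response series, together with any interventions on them. This does not change the effect. The set $D$ and all districts are computed after this deletion, with $D$ taken in $\mathcal G^*$. We use one condition on cycles.

> **(C)** Every directed cycle of edges of $\mathcal E^0$ that meets the SCG district of an intervened series lies inside that district.

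Condition (C) covers SCGs whose only cycles are loops, all SCGs without instantaneous relations, and arbitrary cycles away from the intervened districts.

**Theorem 3 (Identifiability in SCG).** *Under (C), the effect is identifiable if and only if no vertex of $\mathbf X$ has a child in $\mathcal G^*$ that belongs both to $D$ and to its own district. Necessity holds without (C).*

For example, take the effect of $X_{-\gamma}$ on $Y_0$ with $\gamma\ge1$, and let $\mathcal E^0$ contain all non-loop edges. The criterion then says that no child of $X$ in the SCG is joined to $X$ by a walk of one or more bidirected edges. Here $X$ counts as its own child if it has a directed loop.

The proof gives a formula. A *block* is a strongly connected component of $(\mathcal O,\mathcal E^0)$ taken at one time. Order the blocks by time and then topologically. Let $K_1,\dots,K_m$ be the districts of $\mathcal G^*[W_\gamma]$ that meet $\mathbf X$; by (C), they are unions of blocks. Put
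$$\Pi_i^T=\prod_{\text{blocks }B\subseteq K_i}P(B\mid\text{earlier blocks of }W_T).$$
When the criterion holds,
$$P(\mathbf y\mid do(\mathbf x))=\lim_{T\to\infty}\ \sum_{W_T\setminus(\mathbf X\cup\mathbf Y)}P(W_T)\prod_{i=1}^m\frac{\sum_{\mathbf X\cap K_i}\Pi_i^T}{\Pi_i^T}.\tag{1}$$
A sum over a set of vertices runs over their values. The inner sums use dummy values, and elsewhere $\mathbf X=\mathbf x$ and $\mathbf Y=\mathbf y$. The static counterpart of (1), for one intervention, is due to Tian and Pearl (2002a). Its weighting form appears in Bhattacharya et al. (2022).

## 6 Finite do-free formulas

**Theorem 4 (Finite identifiability).** *There is an absolute constant $c$ such that, for every FTCG and $T^*=\gamma+n^{cn}$:*

1. *The effect is finitely identifiable if and only if $\mathcal G_{T^*}$ has no hedge. It then has a do-free formula in the law of $W_{T^*}$.*
2. *$\mathcal G$ has a hedge if and only if $\mathcal G[W_{T^*}]$ has one.*

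Part 2 extends the bound of Jahn et al. (2025) to hidden series with parents. Our proof adapts their idea of cutting between two similar layers.

**Example 1.** Take $X_t\to Y_t$ and $Y_{t-1}\to Y_t$, with separate hidden chains $H_{t-1}\to H_t\to X_t$ and $H'_{t-1}\to H'_t\to Y_t$. The two observed series lie in different districts of $\mathcal G$, so $P(y_0\mid do(x_0))$ is identifiable by Theorem 2. In $\mathcal G_T$, however, the vertex $H_{-T-1}$ creates the edge $X_0\leftrightarrow Y_{-T}$. Hence $R=\{Y_{-T},Y_0\}$ and $F=R\cup\{X_0\}$ form a hedge for every $T$. The do-calculus on finitely many variables is therefore incomplete, and the limit in (1) cannot be avoided.

**Theorem 5 (Complexity).** *With $L$ and $\gamma$ in unary, it is PSPACE-complete to decide finite identifiability in an FTCG, and to decide whether $\mathcal G$ has a hedge. Deciding identifiability is PSPACE-hard. Moreover, with $L=1$ and the effect $P(y_0\mid do(x_0))$, there are FTCGs with $p$ series in which:*

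1. *the effect is finitely identifiable, but only from windows of length $2^{\Omega(p)}$;*

*and others in which:*

2. *$\mathcal G$ has hedges, but each of them spans $2^{\Omega(p)}$ time steps.*

## 7 Discussion on real-world applications

We add hidden confounding to two examples of Assaad et al. (2024).

**Nephrology.** Creatinine and hypertension cause each other, and neither has a directed loop. Suppose that both relations take at least one time step, and that each series has its own unmeasured, autocorrelated causes. By Theorem 3, the effect of either series on the other is identifiable at every lag. If the two series may share a hidden cause, no effect of one on the other at a positive lag is identifiable.

**System monitoring.** Network input has a loop and acts on global CPU usage through intermediate metrics, with no longer cycles. Suppose that an unmeasured workload confounds these two series. The effect of limiting the input at a single past time is not identifiable, because the next input is a child in the same district. The effect of limiting it at every time from then to the present is identifiable, by (1).

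## 8 Conclusion

Under hidden confounding, identifiability of multivariate total effects from an ESCG is decided by a hedge in a small folded graph. For SCGs satisfying (C), it is decided by the children of the intervened vertices. In a stationary process, identifiability and the existence of a finite formula are different properties.

Our results assume finite state spaces and positive kernels. They do not characterize SCGs that violate (C). For FTCGs with strong, non-persistent confounding, they characterize finite identifiability only; Proposition 1 shows that identifiability itself requires an obstruction other than hedges.

## A Supplementary Material

### A.1 Tools

**Factorization.** Consider a finite positive Bayesian network with observed set $W$, in topological order. Let $\mathcal G'$ be a mixed graph that contains its projection and respects this order. For $A\subseteq W$, let $Q_A$ be the law of $A$ when $W\setminus A$ is set by intervention. It depends only on $A$ and its parents. Let $q_{A,w}$ be the conditional law under $Q_A$ of $w\in A$ given the earlier vertices of $A$. Tian and Pearl (2002b) show:

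- **(Q1)** If $v$ has no child in $\mathcal G'[A]$, then $Q_{A\setminus v}=\sum_vQ_A$.
- **(Q2)** If $B$ is a union of districts of $\mathcal G'[A]$, then $Q_B=\prod_{w\in B}q_{A,w}$. In particular, $q_{B,w}=q_{A,w}$.

All parents of $D$ lie in $D\cup\mathbf X$, so $Q_D$ is the law of $D$ under $do(\mathbf x)$.

**Rounds.** Let $S$ be a district of $\mathcal G'[D]$, and start from $A=W$. A *round* first deletes, from last to first, the vertices with no directed path to $S$ inside $A$. Each is childless when deleted. The round then replaces $A$ by its district containing $S$. Repeat until $A$ no longer changes.

If the final $A$ meets $\mathbf X$, then $(S,A)$ is a hedge. Otherwise $A\subseteq D$, so $A=S$. Conversely, if $(R,F)$ is a hedge with $R\subseteq S$, no vertex of $F\cup S$ is ever deleted. This gives a polynomial test for hedges, also valid in cyclic graphs. Without a hedge, (Q1) and (Q2) express every $Q_S$, and hence the effect, as a continuous do-free function of $Q_W$.

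**Hilbert's metric.** For positive vectors, let $d(\mu,\nu)=\max\log(\mu/\nu)-\min\log(\mu/\nu)$. For probability vectors, $|\log(\mu/\nu)|\le d(\mu,\nu)$. Nonnegative matrices that preserve positivity do not increase $d$. A positive matrix $M$ with $\log\frac{M_{ac}M_{be}}{M_{ae}M_{bc}}\le\omega$ for all indices contracts $d$ by the factor $\tanh(\omega/4)$ (Birkhoff, 1957). Its use for filters in the next lemma is standard (Atar and Zeitouni, 1997).

To *start* a model at time $-T$ is to fix all earlier variables at a configuration $z$. The times $-T,\dots,0$ then form a finite network with $W=W_T$, whose projection lies in $\mathcal G[W_T]$. Number its observed and hidden vertices $1,2,\dots$ in order. If the confounding strength is at most $\varepsilon>0$, put
$$\tau=\tanh(n\varepsilon/2)<1,\qquad \eta_j=\varepsilon\,\tau^{\lfloor(j-1)/n\rfloor}.$$

**Lemma 4.** *In a started model:*

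*(a) If $v<w$ lie in $A$ and $v$ has no child in $\mathcal G[A]$, changing the value of $v$ changes $\log q_{A,w}$ by at most $2\eta_{w-v}$.*

*(b) $|\log q_{W,w}-\log P(w\mid\text{earlier vertices of }W)|\le C_0\rho_0^w$, where $C_0$ and $\rho_0<1$ depend only on $n$ and the smallest kernel entry.*

*Proof.* Fix all observed values and intervene on $W\setminus A$. Discard the hidden vertices that have no directed path to $A$ through hidden vertices, since they do not affect $Q_A$. Let $\mu_i$ be the law of the remaining hidden vertices numbered in $(i-n,i]$, given the vertices of $A$ up to $i$. Then $q_{A,w}$ is the average of $\kappa_w$ under $\mu_{w-1}$.

Up to normalization, $\mu_{i+1}$ is the image of $\mu_i$ under a nonnegative matrix. The $n$-step matrix is positive, and its entries are products of at most $n$ kernels. Changing its row changes each log-kernel by at most $\varepsilon$. So $\omega\le2n\varepsilon$, and $n$ steps contract $d$ by $\tau$.

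(a) The value of $v$ enters only its own kernel. Two values give versions of $\mu_v$ at distance at most $2\varepsilon$, and the same matrices act afterwards. The two versions of $\mu_{w-1}$ are thus at distance at most $2\eta_{w-v}$.

(b) Two starting configurations give versions of $\mu_n$ at bounded distance, and the same matrices act afterwards. Their log-kernels $\log q_{W,w}$ therefore differ by at most $C_0\rho_0^w$; for $w\le n$ this follows from positivity. The stationary conditional law is an average of these kernels over $z$. ∎

### A.2 Proofs of Section 4

**Proof of Lemma 1.** Merging maps a hedge of $\mathcal G^*$ to a hedge of $\bar{\mathcal G}$, because no vertex of $\mathbf X\cup\mathbf Y$ is merged.

Conversely, let $(\bar R,\bar F)$ be a hedge of $\bar{\mathcal G}$. If $\bar u\to\bar v$, then every preimage of $\bar v$ has a parent that is a preimage of $\bar u$. This holds by definition when $\bar v$ is not merged, and by shift invariance when it is. So directed paths can be lifted backwards.

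Lifting paths to $\mathbf Y$ gives each vertex of $\bar R$ a preimage in $D$. Let $R$ consist of these preimages. For each vertex of $\bar F$, lift a path to $\bar R$ inside $\bar F$ so that it ends in $R$, and let $F$ be the union of these lifts. Then $F$ is finite, maps onto $\bar F$ and meets $\mathbf X$. If two distinct folded vertices are joined by a bidirected edge, so are any two of their preimages. Hence $R$ is connected, and so is $F$ because $|\bar F|\ge2$. ∎

**Proof of Lemma 2.** We adapt the parity construction of Shpitser and Pearl (2006) so that the two models differ at one vertex only, and then make it stationary. Let $(R,F)$ be the hedge. Some $r^*\in R$ is a descendant of $\mathbf X$, so its time is at least $-\gamma$.

*Two prototypes.* Finitely many vertices will carry finitely many signs in $\{\pm1\}$, each specified by its conditional mean. All coefficients are at most a small $\delta$ in absolute value.

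To send a sign along a path that underlies a projected edge, use a private chain of signs, each with conditional mean $\delta$ times its predecessor. Every mean below is affine in each sign received. The chains therefore only rescale coefficients, and we may ignore them.

For $v\in F\setminus R$, let $\sigma(v)$ be the next vertex on a shortest directed path to $R$ in $F$. Choose bidirected spanning trees of $F$ and of $R$. Attach independent fair signs $u_e$ to the edges of the first and $u'_e$ to those of the second. Give each $v\in F$ a sign $a_v$ with conditional mean
$$\theta_v\prod_{\sigma(w)=v}a_w\prod_{e\ni v}u_e\;+\;\theta'_v\prod_{e\ni v}u'_e,\qquad\theta'_v=0\text{ for }v\notin R.$$

Expand the product of these kernels and average over $u,u'$. A term survives only if the vertices contributing the first summand form $\emptyset$ or $F$, and those contributing the second form $\emptyset$ or $R$. These two sets are disjoint. So the law of $a$ is
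$$2^{-|F|}\Big(1+(\Theta+\Theta')\prod_{r\in R}a_r\Big),\qquad\Theta=\prod_{v\in F}\theta_v,\quad\Theta'=\prod_{r\in R}\theta'_r.$$
In the first prototype, choose $\Theta=-\Theta'\neq0$. Obtain the second by setting $\theta_{r^*}=\theta'_{r^*}=0$. In both, $a$ is uniform. Under $do(\mathbf x)$, the kernel of some vertex of $F$ is removed, which kills the term $\Theta$. The mean of $\prod_Ra_r$ becomes $\Theta'$ in the first prototype and $0$ in the second.

Next choose directed paths from $R$ to $\mathbf Y$ in $D$ that form a forest rooted in $\mathbf Y$. Give each vertex $v$ of this forest a sign $b_v$. Its conditional mean is $\delta$ times the product of the signs $b$ of its forest parents, multiplied by $a_v$ if $v\in R$. The product of the $b$'s at the roots has mean equal to a fixed nonzero multiple of the mean of $\prod_Ra_r$. So the prototypes have different effects, while $(a,b)$ has the same observational law in both.

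*Stationarity.* Superpose independent copies of a prototype, one for each time shift. Each vertex carries finitely many signs, and Assumptions 1 and 2 hold. The confounding strength tends to $0$ with $\delta$. The unshifted copy shows that the effects differ.

For a hedge of $\mathcal G$, the signs $a,b$ are the only observed ones, so the observed laws agree. For a hedge of $\mathcal G_T$, view $T-\gamma+1$ consecutive slices from any one copy. If they end before time $-\gamma$, they precede $r^*$, and the prototypes agree on them. Otherwise they begin at time $-T$ or later, and their only observed signs are among $a,b$. ∎

**Proof of Lemma 3.** Let $\varepsilon>0$ bound both confounding strengths, with $\varepsilon=1/(2n^2)$ in the weak case. Start both models at $-T$, and mark the second by primes. We run the rounds in $\mathcal G'=\mathcal G^+[W_T]$, which has no hedge, and track
$$\Delta_{A,w}=\max|\log q_{A,w}-\log q'_{A,w}|.$$
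The stationary laws agree on $W$, so Lemma 4(b) gives $\Delta_{W,w}\le2C_0\rho_0^w$.

*One step.* By (Q2), passing to a district leaves the remaining $\Delta$'s unchanged. Deleting a childless vertex $v$ leaves them unchanged for $w<v$. For $w>v$, (Q1) gives
$$q_{A\setminus v,w}=\sum_v\pi(v)\,q_{A,w},\qquad\pi(v)\propto\prod_{u\in A,\ v\le u<w}q_{A,u}.$$
Thus $d(\pi,\pi')\le2\sum_u\Delta_{A,u}$, with $u$ in the same range. Replacing $q'_{A,w}$ by $q_{A,w}$ changes the logarithm of the primed sum by at most $\Delta_{A,w}$.

To replace $\pi'$ by $\pi$, apply Birkhoff's bound to the matrix whose rows are $(q_{A,w},1)$, indexed by the value of $v$. It has $\omega\le2\eta_{w-v}$ by Lemma 4(a). This replacement therefore costs at most $\frac12\eta_{w-v}\,d(\pi,\pi')$. We obtain
$$\Delta_{A\setminus v,w}\le\Delta_{A,w}+\eta_{w-v}\sum_{u\in A,\ v\le u<w}\Delta_{A,u}.\tag{2}$$

*All steps.* Let $S$ be a district of $\mathcal G'[D]$. Unrolling (2) along the rounds gives
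$$\Delta_{S,w}\le\sum\Delta_{W,u_0}\prod_{i=1}^k\eta_{u_i-v_i}.$$
The sum runs over $k\ge0$, over $u_0<\dots<u_k=w$, and over vertices $v_i\le u_{i-1}$ that are deleted as childless in the order $v_1,\dots,v_k$.

Put $d_i=u_i-v_i$, so that $w-u_0\le\sum_id_i$. Given $u_{i-1}$ and $d_i$, there are at most $d_i$ choices of $(v_i,u_i)$. Take $\zeta>1$ with $\zeta\rho_0<1$ and $\zeta^n\tau<1$, and let $b_j=j\eta_j\zeta^j$. Then $B=\sum_jb_j$ is finite, and
$$\zeta^w\Delta_{S,w}\le\frac{2C_0}{1-\zeta\rho_0}\sum_{(d_1,\dots,d_k)}\ \prod_ib_{d_i},\tag{3}$$
where the sum is over the sequences that occur. We bound this sum independently of $T$.

*Weak confounding.* Here $\tau\le1/8$, so
$$\sum_jj\eta_j\le\frac{\varepsilon n^2}{(1-\tau)^2}\le\frac{32}{49}.$$
For $\zeta$ close to $1$ we have $B<1$, and the sum in (3) is at most $1/(1-B)$.

*Persistent confounding.* After the first round, $A$ is connected. Suppose the deletions of a later round remove no series entirely. Then $A$ stays connected by persistence, and that round ends at $S$. So there are at most $p+1$ rounds.

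Within one round, the $v_i$ decrease while the $u_i$ increase, so the $d_i$ strictly increase. Each sequence in (3) is therefore a concatenation of at most $p+1$ strictly increasing sequences. The sum is at most
$$\prod_j(1+b_j)^{p+1}\le e^{(p+1)B}.$$

*Conclusion.* In both cases, (Q2) gives $\Delta_{D,w}\le C_1\zeta^{-w}$ for all $w\in D$, with $C_1$ independent of $T$. Assume $T>2\gamma$, and condition $Q_D$ and $Q'_D$ on the same values of the vertices of $D$ before time $-\lfloor T/2\rfloor$. The resulting laws of $\mathbf Y$ have log-ratio at most $\sum_{w>pT/2}C_1\zeta^{-w}$, which is exponentially small in $T$.

Each of these laws is also a mixture of effects in the corresponding model started at $-\lfloor T/2\rfloor$. Since the model forgets its initial state, this mixture is exponentially close to its stationary effect. ∎

**Proof of Theorem 2.** Apply Lemma 2 for necessity. For sufficiency, apply Lemma 3 with $\mathcal G^+=\mathcal G$ and let $T\to\infty$. ∎

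**Proof of Theorem 1.** By Lemma 1 we may work with $\mathcal G^*$. A hedge, together with its paths to $\mathbf Y$, uses finitely many edges. Their shifts define a candidate, with one parentless hidden series for each bidirected edge used. Lemma 2 then shows that the effect is not identifiable.

Suppose there is no hedge, and take two candidate models. Unite their FTCGs, keeping the hidden series disjoint, and add all directed edges of $\mathcal G^*$. The result is acyclic, because a cycle would project to a cycle of $\mathcal G^*$. It is a candidate that carries both models. Lemma 3 applies with $\mathcal G^+=\mathcal G^*$, whose confounding is persistent. Finally, the rounds test $\bar{\mathcal G}$ in polynomial time. ∎

**Proof of Proposition 1.** The observed series are $A,B,C,E$, with edges
$$A_t\to B_t\to E_t\leftarrow C_t,\qquad B_{t-1}\to B_t\leftarrow E_{t-1}.$$
There are three parentless hidden series:

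- $h_t$, with children $A_t,E_t$;
- $u_t$, with children $A_t,C_t,A_{t+1}$;
- $v_t$, with children $A_t,C_t,B_{t+1}$.

Let $\mathbf X=\{B_{-1},E_{-1}\}$ and $\mathbf Y=\{A_0,B_0\}$, so that $D=\mathbf Y$.

*There is no hedge.* Let $t\le-1$ be the earliest time in a hedge $F$. The bidirected neighbours of $B_t$ are at time $t-1$, so $B_t\notin F$. The only child of $A_t$ is $B_t$, so $A_t\notin F$. The only bidirected neighbour of $E_t$ is $A_t$, so $E_t\notin F$. The only child of $C_t$ is $E_t$, so $C_t\notin F$. This contradicts the choice of $t$.

*The models.* Let $A_t=(\alpha_t,\alpha'_t)\in\{\pm1\}^2$, $B_t\in\{\pm1\}$ and $C_t,E_t\in\mathbb Z_4$. Write $s_t=\alpha_tB_t$ and $k_t=E_t-C_t$. Let $u_t$ be a fair sign, and let $v_t=(v'_t,v''_t,v^0_t,\dots,v^3_t)$ consist of six independent fair signs.

On $\mathbb Z_4$, put $\pi=(0.85,0.05,0.05,0.05)$ and $g=(-1,1,1,1)$. Let $\bar g=\sum_k\pi(k)g(k)=-0.7$ and $\theta=0.95$. For $(\beta,\lambda)$ near $(0,5/6)$, define
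$$r(s,k)=\pi(k)\frac{1+\beta s\,g(k)}{1+\beta s\,\bar g},\qquad m(k)=\lambda\beta\,\frac{g(k)-\bar g}{1-\beta^2g(k)\bar g},\qquad f=m-\beta.$$
Direct calculation gives
$$\sum_kr(s,k)=1,\qquad\sum_sr(s,k)\big(\lambda s-m(k)\big)=0.\tag{4}$$

We require $\sum_kf(k)=0$. This holds for $\beta=0$ and every $\lambda$. Since $\sum_k(g(k)-\bar g)=4.8$, it also holds for each small $\beta\ne0$ at a value $\lambda(\beta)$ that tends to $5/6$.

Give $B_t$ and $C_t$ the following kernels, which are positive for small $\beta$:
$$\kappa_B=\tfrac12\Big[1+\beta\bar g s_t+s_t\alpha'_t\big(\theta v'_{t-1}B_{t-1}+0.01\,v''_{t-1}+0.01\,v_{t-1}^{E_{t-1}}\big)\Big],$$
$$\kappa_C=\tfrac14\Big[1+\tfrac{100}{\theta}\,u_t\sum_{j\in\mathbb Z_4}v_t^jf(j-C_t)\Big].$$
We set $E_t=C_t+k_t$ and seek a positive law for $h_t$ and positive kernels with
$$\sum_hP(h)\,\kappa(A_t\mid u_{t-1},u_t,v_t,h)\,\kappa(k_t\mid B_t,h)=\Gamma,\tag{5}$$
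where
$$\begin{aligned}\Gamma={}&\tfrac14\,r(s_t,k_t)\Big[1+\theta^{-2}u_tv'_tB_t\big(\lambda s_t-m(k_t)\big)\Big]\\&+\tfrac14\,\theta\alpha'_tu_{t-1}\,\pi(k_t)g(k_t)\Big[1+\theta^{-2}\lambda u_tv'_t\alpha_t-\tfrac{100}{\theta}\,u_tv''_t\,m(k_t)\Big].\end{aligned}$$

If zeros are allowed, the arrays on the left of (5) form a polytope. Its affine hull consists of the normalized arrays in which the marginal of each output does not depend on the inputs of the other (Pironio, 2005). Positive kernels realize a convex dense subset of the polytope, and hence its whole relative interior.

The array $\Gamma$ lies in this affine hull. Indeed, by (4), its sum over $A_t$ is $\frac12\sum_sr(s,k_t)$, a probability vector free of $u$ and $v$. Also by (4), $\sum_kr(s,k)(\lambda s-m(k))$ is odd in $s$. Since $B_ts_t=\alpha_t$, the sum of $\Gamma$ over $k_t$ is free of $B_t$.

At $(\beta,\lambda)=(0,5/6)$,
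$$\Gamma=\tfrac14\pi(k_t)\big(1+\theta^{-2}\lambda u_tv'_t\alpha_t\big)\big(1+\theta\alpha'_tu_{t-1}g(k_t)\big),$$
which is positive and free of $B_t$. Any nonnegative array of the hull that is free of $B_t$ lies in the polytope: take $h=k_t$. So this $\Gamma$ is a proper mixture of a point of the polytope and the uniform array, which is the centroid of the vertices. It is therefore in the relative interior, and (5) is solvable for all nearby $(\beta,\lambda)$.

*The observed law.* Start from fixed observed values and independent hidden signs. Expand $\prod_t\kappa_B\kappa_C\Gamma$ and average over $(u_{t-1},v_{t-1})$ for each $t$. The terms of slice $t-1$ carry these signs only as products of $u_{t-1}$ with one coordinate of $v_{t-1}$, and $\Gamma$ and $\kappa_C$ use different coordinates. Slice $t$ supplies at most one coordinate of $v_{t-1}$. So only two cases survive.

- None of these signs occurs. Slice $t$ then contributes $\frac1{32}\pi(k_t)\big(1+\beta s_tg(k_t)\big)$.
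- The second line of $\Gamma$ and the last term of $\kappa_B$, both at time $t$, match exactly one term of slice $t-1$. Whichever line of $\Gamma$ is used at time $t-1$, the matches add up to $\lambda s_{t-1}-m(k_{t-1})+f(k_{t-1})=\lambda s_{t-1}-\beta$. Slice $t$ then contributes $\frac1{32}\pi(k_t)s_tg(k_t)(\lambda s_{t-1}-\beta)$.

Adding the two cases, the observed process is a Markov chain with transition probability
$$\tfrac1{32}\,\pi(k_t)\big(1+\lambda s_{t-1}s_tg(k_t)\big).$$
Its stationary law does not depend on $\beta$.

Under $do(\mathbf x)$, slice $0$ sees fixed observed parents and independent hidden signs, so only the first case occurs. The mean of $s_0$ is then $\beta\bar g$. Hence the models $(\beta,\lambda(\beta))$ and $(0,\lambda(\beta))$ have the same observed law and different effects. ∎

### A.3 Proofs of Section 5

**Proof of Theorem 3.** *Necessity.* Let $x\in\mathbf X$ have a child $w_1\in D$ in its district. Take a directed path $x\to w_1\to\dots\to w_k\in\mathbf Y$ that meets $\mathbf X$ only at $x$. If $w_i$ and $w_j$, with $i<j$, belong to the same series, join the predecessor of $w_i$ directly to $w_j$ by a lagged edge. This preserves the series of $w_1$, so we may assume that $w_1,\dots,w_k$ belong to distinct series.

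The instantaneous edges of this path form no cycle among series. The only possible cycle returns to the series of $x$, and it does so at a later time.

Every remaining series has a vertex with a path to $\mathbf Y$ that avoids $\mathbf X$ and uses only lagged edges. For a response series, take a response. For any other series, follow a directed path of the SCG to a response series, placing all vertices but the last before time $-\gamma$.

Choose such a vertex for each inner series of a shortest nontrivial bidirected walk from the series of $x$ to that of $w_1$. Let $R$ consist of these vertices and $w_1$, and let $F=R\cup\{x\}$. The shifts of the edges used define a candidate, with one parentless hidden series for each bidirected edge. In it, $(R,F)$ is a hedge, and Lemma 2 applies.

*Sufficiency.* Fix a candidate model and start it at $-T$. Choose a topological order that refines the order of the blocks. Let $\tilde K_i$ be the district of $\mathcal G^*[W_T]$ containing $K_i$, and let $\tilde K_0$ be the rest of $W_T$. Each of these sets is a union of districts of the candidate.

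By (Q2), $Q_W=\prod_{i\ge0}Q_{\tilde K_i}$. For $i\ge1$, the factor $Q_{\tilde K_i}$ is the started version of $\Pi_i^T$, multiplied by factors that precede time $-\gamma$ and so do not involve $\mathbf X$. The sum in (1), computed in the started model, is therefore
$$\sum_{W_T\setminus(\mathbf X\cup\mathbf Y)}Q_{\tilde K_0}\prod_{i\ge1}\ \sum_{\mathbf X\cap K_i}Q_{\tilde K_i}.$$

Sum out the vertices outside $D$ from last to first, using the dummy variable for a vertex of $\mathbf X$. When $v$ is reached, all later vertices that remain lie in $D$.

- If $v\notin\mathbf X$, it has no child in $D$.
- If $v\in\mathbf X\cap K_i$, it has no child in $D\cap\tilde K_i$ by the criterion, and its dummy variable occurs in no other factor.

Each summation is thus an application of (Q1) to a single factor. What remains is
$$\sum_{(D\cap W_T)\setminus\mathbf Y}\ \prod_{i\ge0}Q_{\tilde K_i\cap D}=\sum_{(D\cap W_T)\setminus\mathbf Y}Q_{D\cap W_T},$$
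which is the effect in the started model.

The weights in (1) involve a bounded number of kernels, all at times $-\gamma,\dots,0$. By Lemma 4(b), their started and stationary versions differ by a factor $1+o(1)$, uniformly in all values and in the starting configuration $z$. Averaging over $z$ under the stationary law proves (1). ∎

### A.4 Proofs of Section 6

**Proof of Theorem 4.** Suppose that $\mathcal G_T$ has no hedge. Start the model at time $-T'<-T$, and treat everything outside $W_T$ as hidden. The rounds in $\mathcal G_T$ give a formula that does not depend on $T'$. By continuity, it remains valid as $T'\to\infty$.

For the other claims we encode hedges locally. Label each vertex of the FTCG at time at most $0$ by whether it lies in $R$, in $F$, and in the set on which we project. Call the vertices of that set *visible*. Fix $x\in F\cap\mathbf X$ and $r^*\in R\cap W_\gamma$. For finite visible sets $R\subseteq F$, being a hedge amounts to four statements:

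1. Each vertex of $R$ reaches $\mathbf Y$ by a directed path avoiding $\mathbf X$.
2. Each vertex of $F$ reaches $R$ by a directed path whose visible vertices lie in $F$.
3. Each vertex of $F$ reaches $x$ by a succession of walks $\leftarrow\cdots\leftarrow\cdot\to\cdots\to$ with invisible inner vertices and ends in $F$.
4. The same holds with $R$ and $r^*$ in place of $F$ and $x$.

Each is a reachability statement in a directed graph with at most two states per vertex. The state records whether the walk is moving against or along the arrows. Arcs span at most $L$ time steps and are determined by the labels of their ends.

A *certificate* for such a statement marks finitely many states, including all sources. It gives each marked non-target state a pointer to a marked out-neighbour. It also orders linearly the marked states of each *band* of $L+1$ consecutive slices, so that pointers decrease and consecutive bands agree on their overlap.

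Such orders extend, one band at a time, to a single linear order. So following pointers always leads to a target. Conversely, distances to the target provide a certificate for any true statement.

All conditions concern one band or two consecutive bands, and they are shift-invariant before time $-\gamma$. A band has $n^{O(n)}$ possible decorations by labels and four certificates. Choose $c$ so that $n^{cn}$ exceeds this number by more than $2L$.

If $\mathcal G_{T^*}$ has a hedge, two bands within the times $-T^*,\dots,-\gamma-1$ carry the same decoration. Repeating the stretch between them yields hedges in $\mathcal G_T$ for arbitrarily large $T$. By Lemma 2, the effect is not finitely identifiable.

If $\mathcal G$ has a hedge, its decorations are eventually empty. Before time $-\gamma$, delete the stretches between equal decorations that precede the final run of empty bands. This leaves a hedge inside $W_{T^*}$. ∎

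**Proof of Theorem 5.** The certificates can be guessed band by band, with a binary counter for $T^*$. By Savitch's theorem, both graphical problems lie in PSPACE.

For hardness, we let a computation run along the time axis, as is classical for periodic structures (Orlin, 1981). Here it runs into the past.

Consider a circuit with OR gates, binary AND gates, unit delays, and a gate $\mathit{start}$ that is true only at step $0$. Delays are false at step $0$, and every cycle contains a delay. Using one gate for each tape cell and each possible content, a circuit of polynomial size simulates any halting polynomial-space computation. We arrange that a gate $\mathit{run}$ is true exactly up to the halting step $\ell$. A gate $\mathit{acc}$ is true at step $\ell$ if the computation accepts, and is false in all other cases.

Create observed series $X,Y,J,Z$, a series $g$ for each gate, and a further series $\hat g$ for each AND gate. Each bidirected edge below stands for its own parentless hidden series. The edges are:

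- $J_{t-1}\to J_t\to X_t\to Y_t$ and $J_{t-1}\leftrightarrow J_t\leftrightarrow Y_t$;
- $g_t\leftrightarrow J_t$ for every gate $g$, and $\mathit{start}_t\to X_t$;
- $g_t\to g'_t$ if $g$ is an OR gate with input $g'$;
- $g_{t-1}\to g'_t$ if $g$ is a delay with input $g'$;
- $g_t\to\hat g_t\to g'_t$ and $\hat g_t\leftrightarrow g''_t$ if $g$ is the AND of $g'$ and $g''$;
- $Z_t\to\mathit{run}_t$, $Z_t\leftrightarrow\mathit{acc}_t$ and $Z_{t-1}\leftrightarrow Z_t\leftrightarrow X_t$.

For $P(y_0\mid do(x_0))$ we have $D=\{Y_0\}$, so every hedge has $R=\{Y_0\}$.

*In any hedge $F$ of $\mathcal G$ or $\mathcal G_T$, if $g_{-j}\in F$ then gate $g$ is true at step $j$.* We argue by induction in the order of evaluation. The vertex $\mathit{start}_{-j}$ is an ancestor of $Y_0$ only for $j=0$. An OR gate or a delay needs a child in $F$, which is a true input. An AND gate needs $\hat g_{-j}\in F$. That vertex in turn needs its only child $g'_{-j}$ and its only bidirected neighbour $g''_{-j}$.

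It follows that $Z_{-j}\in F$ only if $j\le\ell$. In $\mathcal G$, and in $\mathcal G_T$ for $T>\ell$, the bidirected neighbours of $X_0,Z_0,\dots,Z_{-\ell}$ all belong to the series $X$, $Z$ and $\mathit{acc}$. Moreover, $X_0$ is the only vertex of the series $X$ in $F$. So $X_0$ can be connected to $Y_0$ only through a true $\mathit{acc}$ vertex. Every hedge of these graphs therefore contains $\mathit{acc}_{-\ell}$, and there is no hedge if the computation rejects.

Conversely, for $T\le\ell$, let $F_T$ consist of $X_0$, $Y_0$ and the following vertices at times $-T,\dots,0$: all $J$, all $Z$, the true gates, and $\hat g$ for the true AND gates. Each vertex of $F_T$ has a directed path to $Y_0$ inside $F_T$. The set $\{X_0,Z_0,\dots,Z_{-T}\}$ is connected, and so is the rest of $F_T$. These two parts are joined in two situations.

- If the computation accepts and $T=\ell$, the edge $Z_{-\ell}\leftrightarrow\mathit{acc}_{-\ell}$ joins them in $\mathcal G$.
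- If $T<\ell$, follow the path $Z_{-T}\leftrightarrow Z_{-T-1}\to\mathit{run}_{-T-1}\to\cdots$ inside $F_{T+1}$. It returns to time $-T$ at a true gate, and so joins them in $\mathcal G_T$.

Thus acceptance gives a hedge in $\mathcal G$, and the effect is not identifiable. Rejection gives no hedge in $\mathcal G$ or $\mathcal G_{\ell+1}$, and the effect is finitely identifiable. This proves all the hardness claims.

Finally, an $m$-bit counter needs only $O(m)$ gates, storing each bit together with its negation, and it runs until $\ell=2^m-1$. If it rejects, the effect is finitely identifiable, but by Lemma 2 not from $W_T$ for any $T<\ell$. If it accepts, hedges exist in $\mathcal G$ and all of them reach time $-\ell$. ∎
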